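# Scars on complete quantum networks climb a staircase of power laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, how often the eigenstates of the complete Neumann network with $V$ vertices are scarred. The fraction of states that leak at most $\delta$ from some cycle of $N$ bonds is of order $V^{-(N+1)/2}\delta^{(N-1)/2}$, uniformly in $V$ and small $\delta$. Contrary to an earlier conclusion, period-two orbits also carry scars, of any visibility short of perfection when $V$ is large. Their frequency is of order $V^{-2m}$, where the integer $m$ is an explicit function of the visibility. A similar staircase describes the tail of the inverse participation ratio, whose apparent cutoff at $1/6$ is a drop from $V^{-2}$ to $V^{-6}$.

---

Some eigenfunctions of a chaotic system concentrate near an unstable periodic orbit [1]. A theory of these scars should say which orbits carry them, how strong they can be, and what fraction of the spectrum they occupy. The last question is the hardest, because a strong scar is a rare event in a large system.

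Quantum networks [2,3] are a natural setting for it. Kaplan [4] traced the enhanced localization of their typical states to the period-two orbits. Schanz and Kottos [5] showed that these orbits cannot support perfect scars, and concluded that they support no visible ones. For an orbit covering $N$ bonds they derived, by first-order perturbation theory, a density $C\delta^{(N-3)/2}$ for the leaked probability $\delta\to0$. The dependence of $C$ on the graph size was left open. On complete graphs they observed a cutoff of the inverse participation ratio (IPR) at $1/6$, the value for a triangle.

Later work proved the existence of scars on star graphs [6] and identified the minimal supports of scars on any generic graph [7]. It also gave entropy bounds [8] and maximal scars for other vertex conditions [9]. The related power law for narrow resonances was found in [10], with a rigorous lower bound for a fixed graph in [11]. To our knowledge, no earlier work determines the frequency of strong scars on a large complete graph.

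In this letter we prove two such laws. Eq. (2) turns the law of [5] for cycles into a two-sided estimate with the full dependence on $V$. Eq. (3) covers the orbits and IPR values that [5] excluded. It shows that *the shortest orbits do scar, because their current can return through many weakly occupied triangles*. Both laws rest on a delocalization estimate, Eq. (8), which is proved in the second half of the letter.

Consider the complete graph with $V$ vertices, $B=V(V-1)/2$ bonds, Neumann vertex conditions and rationally independent lengths $L_b$. On bond $b$ a real eigenfunction is a sinusoid of amplitude $f_b\ge0$, and we normalize $\sum_bf_b^2=1$. Each direction of the bond carries the weight $f_b^2/2$. The IPR and the leakage from an orbit $p$ are therefore

$$\mathcal I=\tfrac12\sum_bf_b^4,\qquad \delta_p=\sum_{b\notin p}f_b^2. \tag{1}$$

Let $w_1$ be the largest weight on one bond, that is, on a period-two orbit. Let $w_2$ be the largest weight on two adjacent bonds, that is, on a V-shaped orbit. We write $F[\cdot]$ for the limiting fraction of eigenstates with a given property, counted by increasing wavenumber $k$. The symbol $\asymp$ means that the ratio of the two sides stays between positive constants for all large $V$.

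*For every $N\ge3$ there is $\delta_N>0$ such that, uniformly in $0<\delta\le\delta_N$ and in the lengths,*

$$F[\delta_p\le\delta\text{ for some cycle }p\text{ of }N\text{ bonds}]\asymp V^{-(N+1)/2}\,\delta^{(N-1)/2}. \tag{2}$$

*Let $X$ be $w_1$, $w_2$ or $\mathcal I$, with thresholds $x_m$ as in Table I. For every fixed $x\in(0,\sup_mx_m)$ that is not a threshold,*

$$F[X>x]\asymp V^{-2m},\qquad m=\min\{j\ge1:\ x_j>x\}. \tag{3}$$

**TABLE I.** Thresholds of the three staircases.

| $X$ | $x_m$ | $m=1,2,3,4$ | $m\to\infty$ |
|---|---|---|---|
| $w_1$ | $\dfrac m{m+2}$ | $\frac13,\ \frac12,\ \frac35,\ \frac23$ | $1$ |
| $w_2$ | $\dfrac{m+1}{m+2}$ | $\frac23,\ \frac34,\ \frac45,\ \frac56$ | $1$ |
| $\mathcal I$ | $\dfrac{m^3+2}{2m(m+2)^2}$ | $\frac16,\ \frac5{32},\ \frac{29}{150},\ \frac{11}{48}$ | $\frac12$ |

Thus $F[\mathcal I>x]\asymp V^{-2}$ for $0<x<1/6$, and $F[\mathcal I>x]\asymp V^{-6}$ for $1/6<x<29/150$. The exponent 4 is skipped because $x_2<x_1$. The $m$th step is produced by a *book*, which consists of $m$ triangles (pages) sharing one bond (the spine). Since the suprema in Table I are the largest possible values of $X$, the staircases cover the whole range.

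We begin the derivation by passing to random phases $\theta_b=kL_b \bmod 2\pi$, using the following known facts [7,12,13]. The phase vectors that admit an eigenstate form a hypersurface in the torus. Outside a set of codimension at least two in the torus, the eigenstate is unique and the normal is proportional to $(f_b^2)$. For a subset $A$ of the hypersurface, count the values of $\theta_b$ with $\theta\in A$, the other phases being independent and uniform. This count is almost surely at most two, and we call its mean $\nu_b(A)$. For semialgebraic $A$,

$$F[A]=\frac{\sum_bL_b\,\nu_b(A)}{2\sum_bL_b},\qquad \nu_b=f_b^2\sum_{b'}\nu_{b'}.$$

Our events are invariant under relabeling of the vertices, so the lengths drop out, as in [14]. Hence $F[A]=\frac12\nu_{b_0}(A)$ for any fixed bond $b_0$. Suppose that $A\subset\bigcup_bA_b$, where the $A_b$ are relabelings of one another and $f_b^2\ge c$ on $A_b$. The second identity then gives

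$$F[A]\le c^{-1}\,\mathbb P(A_{b_0}\text{ occurs for some }\theta_{b_0}). \tag{4}$$

Let $u_j$ be the value of the wavefunction at vertex $j$, and let $e_j$ be the coordinate vectors. The Neumann condition at $j$ reads $(Hu)_j=0$, where $H=\sum_bh_b$ and, for $b=jl$,

$$h_b=\tfrac12\tan\tfrac{\theta_b}2\,(e_j+e_l)(e_j+e_l)^T-\tfrac12\cot\tfrac{\theta_b}2\,(e_j-e_l)(e_j-e_l)^T. \tag{5}$$

The diagonal entries of this $2\times2$ block are $-\cot\theta_b$, and the off-diagonal entries are $1/\sin\theta_b$. The amplitude is given by

$$f_b^2=u^T\frac{dh_b}{d\theta_b}u=\frac{(u_j+u_l)^2}{4\cos^2(\theta_b/2)}+\frac{(u_j-u_l)^2}{4\sin^2(\theta_b/2)}. \tag{6}$$

In particular $|u_j|\le f_b$ and $f_b|\sin\theta_b|\le|u_j|+|u_l|$. Also $f_b$ is the length of the vector $(u_j,\psi_b'(j)/k)$, and the outgoing derivatives at $j$ sum to zero. The triangle inequality therefore yields

$$f_b\le\sum_{b'\ni j,\ b'\ne b}f_{b'}\qquad(b\ni j). \tag{7}$$

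This is a quantitative form of the criterion of [5].

The block $h_b$ is holomorphic in $\zeta=e^{\mathrm i\theta_b}$ for $|\zeta|<1$. There it has positive imaginary part, and at $\zeta=0$ it equals $\mathrm i$ times the $2\times2$ identity. *Averaging a bounded holomorphic function over $\theta_b$ thus amounts to setting $\zeta=0$.* We call this opening the bond. It is the mechanism behind the Cauchy laws discussed in [15].

We can now state the main estimate. For a set $W$ of $n$ vertices, call a real vector $u$ a $W$-solution if $(Hu)_j=0$ for all $j\notin W$. Let $Y_W$ be the smallest number such that all $W$-solutions satisfy the first inequality below, with $f_b$ defined by Eq. (6). *Then, for every $n$ and every exponent $\alpha>0$, uniformly in large $V$,*

$$\max_{j\in W}u_j^2\le\frac{Y_W}{V^3}\sum_{b\not\subset W}f_b^2,\qquad \mathbb E\,Y_W^\alpha\le C(n,\alpha). \tag{8}$$

Note that $Y_W$ is independent of the phases of the bonds inside $W$. Throughout, $c$ and $C$ denote positive constants that may change from line to line.

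To a subgraph $\Gamma$ with $n$ vertices and $N$ bonds we assign the cost

$$\gamma(\Gamma)=\tfrac12(3N+1)-n.$$

It is $(N+1)/2$ for a cycle and $2m$ for a book with $m$ pages. Its origin is simple. There are about $V^{n-2}$ copies of $\Gamma$ through $b_0$, and each of the other $N-1$ phases must be tuned to within $V^{-3/2}$. The product is $V^{-\gamma}$.

Let us first construct the scars, which gives the lower bounds in Eqs. (2) and (3). Fix a cycle or book $\Gamma\ni b_0$ with vertex set $W$. Sum the $h_b$ over all bonds outside $\Gamma$, and let $M$ be the Schur complement of this sum onto $W$. By Eq. (6), a solution with values $v$ on $W$ has weight $v^TM'v$ outside $\Gamma$. The prime denotes the derivative under a common shift $\lambda$ of the outer phases.

Averaging $\exp(\mathrm i\xi\,v^TMv)$ for $\xi>0$ opens all outer bonds. This shows that $v^TMv$ is a centered Cauchy variable of width $\asymp V\|v\|^2$. Moreover, by the rank-one structure of Eq. (5), $v^TMv$ is a rational function of $e^{\mathrm i\lambda}$ of degree at most $2B$. Hence $\arctan(v^TMv/V)$ has total variation at most $2\pi B$ per period. By shift invariance its expected $\lambda$-derivative is at most $B$. Since $M'\ge0$, Markov's inequality shows that, with probability at least $1/2$,

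$$\|M\|\le CV,\qquad|\mathbf 1^TM\mathbf 1|\ge cV,\qquad\|M'\|\le CV^3. \tag{9}$$

Fix outer phases satisfying Eq. (9). On $\Gamma$ put $2\tan(\theta_b/2)=\rho\tau_b$, where $\rho=\epsilon\sqrt\delta\,V^{-3/2}$ and $\epsilon$ is a small constant. With $u=\rho v$ on $W$, the vertex conditions become

$$\mathcal L(\tau)v=\rho\,[M+O(\rho)]\,v.$$

Here $\mathcal L(\tau)$ is the Laplacian of an electrical network on $\Gamma$ with resistances $\tau_b$, possibly negative. We choose reference resistances $\tau^0$ for which exactly one current, up to a factor, obeys both of Kirchhoff's laws:

- On a cycle take $\tau^0_{b_0}=1-N$ and all other resistances equal to 1. The current is uniform.
- On a book with spine $b_0$, choose nonzero page currents $I_1,\dots,I_m$ with $I_0=\sum_{j\ge1}I_j\neq0$. Give both bonds of page $j$ the resistance $1/I_j$, and give the spine $-2/I_0$. The voltage law forces any other current $I'$ to satisfy $I_j'/I_j=I_0'/I_0$.

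In both cases $\mathcal L(\tau^0)$ has a simple zero eigenvalue on $\mathbf 1^\perp$. Its derivative in $\tau_{b_0}$ is nonzero, because $b_0$ carries current.

Since $\mathbf 1^T\mathcal L=0$, Eq. (9) lets us eliminate the constant part of $v$, which is bounded by $C$ times the remaining part. This leaves $\mathcal L(\tau)$ on $\mathbf 1^\perp$, with a symmetric perturbation of norm $O(\rho V)=o(1)$. Let the other $N-1$ resistances lie in a small fixed box around $\tau^0$. By the intermediate value theorem, some nearby $\tau_{b_0}$ gives an eigenstate. By Eq. (6), its amplitudes on $\Gamma$ are as close as we wish to the moduli of the reference currents. Its leakage is at most $CV^3\rho^2\le\delta$.

The box has probability at least $c\rho^{N-1}$. Different copies of $\Gamma$ give different states, since the copy is the set of the $N$ heaviest bonds. The frequency of these states is therefore at least

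$$cV^{n-2}\rho^{N-1}=c'\,V^{-\gamma(\Gamma)}\delta^{(N-1)/2}.$$

For cycles this is the lower bound in Eq. (2). For books, equal page currents give the values $x_m$ of $w_1$ and $\mathcal I$. The currents $(m+1,-1,\dots,-1)$ put the weight $(m+1)/(m+2)$ on the first page, which is a V-shaped orbit. Taking $\delta$ small and fixed gives the lower bound in Eq. (3).

Next we show that no subgraph does better than a book. *Let normalized amplitudes on a finite simple graph satisfy Eq. (7), and let $\Gamma$ be their support. Then $\gamma(\Gamma)\ge2$, and for each $m\ge1$*

$$\gamma(\Gamma)<2m+2\quad\Longrightarrow\quad X\le\max_{j\le m}x_j. \tag{10}$$

By Eq. (7) all degrees $d_j$ in $\Gamma$ are at least 2. The quantity $\gamma-\frac12$ is positive and additive over components, and $X$ is at most its largest value on a normalized component. We may therefore assume that $\Gamma$ is connected. With $\beta=N-n+1$ we have

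$$\gamma=\tfrac12(3\beta+n-2)\ge2,\qquad\sum_j(d_j-2)=2\beta-2.$$

The hypothesis of Eq. (10) implies $\beta\le m$ or $n\le m+2$. In either case each bond has at most $2m$ neighbors. For $m=1$ the graph is a cycle with constant amplitude and the claim is clear, so let $m\ge2$.

Rescale so that a chosen bond has amplitude 1. The amplitudes of its neighbors sum to at least 2, so their squares sum to at least $2/m$. This proves $w_1\le m/(m+2)$.

Now take adjacent bonds $jl$ and $lj'$ with amplitudes $1$ and $t\le1$. Let $t'$ be the amplitude on $jj'$, and let $R$ be the total weight of all bonds other than the first two. The amplitudes on bonds leaving $\{j,l,j'\}$ sum to at least $|1-t'|$ at $j$, $1-t$ at $l$, and $|t-t'|$ at $j'$.

If $\beta\le m$, there are at most $2m-2$ such bonds when $t'>0$, and at most $2m$ when $t'=0$. Hence $R\ge t'^2+2(1-t')^2/(m-1)$ or $R\ge2/m$, and in both cases $R\ge2/(m+1)$. If $n\le m+2$, each of the three vertices has at most $m-1$ such bonds, so

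$$R\ge t'^2+\frac{(1-t')^2+(1-t)^2+(t-t')^2}{m-1}.$$

We minimize this over $t'$ after dropping $(1-t)^2$, and alternatively over both $t$ and $t'$. In all cases we find

$$R\ge\frac{1+t^2}{m+1},\qquad R\ge\frac3{2m+1}. \tag{11}$$

The first inequality proves $w_2\le(m+1)/(m+2)$.

For the IPR with $m=2$, either all degrees are at most 3, or $\Gamma$ consists of two cycles sharing a vertex. In the second case each amplitude occurs at least three times, so $\mathcal I\le1/6$. In the first case Eq. (7) and Heron's formula give $\sum f_b^4\le2\sum_{b<b'}f_b^2f_{b'}^2$ at each vertex. Summing over vertices yields $3\sum f_b^4\le(\sum f_b^2)^2$, so again $\mathcal I\le1/6$.

For $m\ge3$ put $\eta=1/m$. Then $2x_m=(1+2\eta^3)/(1+2\eta)^2$, which increases with $m$. Let the two largest amplitudes be $1$ and $t$, so that $t\ge\eta$. Pad the amplitudes $y$ of the neighbors of the largest bond with zeros to obtain $2m$ numbers. Since $\sum y\ge2$, we have $\sum(y^2-\eta^2)\ge\sum(y-\eta)^2$. The total weight is thus $1+2\eta+\Delta$ with $\Delta\ge(t-\eta)^2$. The identity $y^4-\eta^4=2\eta^2(y^2-\eta^2)+(y^2-\eta^2)^2$ gives

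$$\sum f_b^4\le1+2\eta^3+\Delta\,[2\eta^2+(t+\eta)^2].$$

Hence $\mathcal I\le x_m$ whenever

$$2\eta^2+(t+\eta)^2\le2x_m\,[2+4\eta+(t-\eta)^2].$$

The left side minus the right side increases with $t$. At $t^2=1/2$ the left side is below $1.31$ and the right side is at least $4/3$, for every $m\ge3$. This settles $t^2\le1/2$.

For $t^2>1/2$, let $R$ be the weight outside the two largest bonds. It is at least $3/(2m+1)$, by Eq. (11) if they are adjacent and by $R\ge2/m$ otherwise. If $R\ge11/10$, then $2\mathcal I\le1/(1+t^2+R)<5/13<2x_3$. Otherwise we use

$$2\mathcal I\le\frac{1+t^4+R^2}{(1+t^2+R)^2}.$$

The right side has convex sublevel sets in $(t^2,R)$. It suffices to evaluate it at the corners of $[\frac12,1]\times[\frac3{2m+1},\frac{11}{10}]$, where for $m\ge6$ we lower the bound on $R$ to 0. For $m=3,4,5$ and $m\ge6$ the maxima are $\frac{281}{729}$, $\frac{49}{121}$, $\frac{641}{1521}$ and $\frac59$. They lie below $2x_3=\frac{29}{75}$, $2x_4=\frac{11}{24}$, $2x_5=\frac{127}{245}$ and $2x_6=\frac{109}{192}$, respectively. This proves Eq. (10).

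We turn to the upper bounds, assuming Eq. (8). Call a bond resonant if $|\sin\theta_b|\le V^{-9/8}$. For any fixed $D$ there is $n_0$ such that the following statements, which do not involve $\theta_{b_0}$, hold except with probability $O(V^{-D})$.

1. $Y_{b_0\cup\{j\}}\le V^{1/4}$ for all $j$. This follows from Eq. (8) and Markov's inequality.
2. At each vertex, the sum of $1/|\sin\theta_b|$ over nonresonant $b\ne b_0$ is at most $V^{5/4}$. The terms are at most $V^{9/8}$ and the sum has mean $O(V\ln V)$, so Chernoff's bound applies.
3. The cluster $Q$ formed by $b_0$ and the resonant bonds connected to it has at most $n_0$ vertices. Counting trees bounds the failure probability by $CV^{-(n_0-1)/8}$.

On this event every eigenstate has $|u_j|\le V^{-11/8}$ for all $j$. Every nonresonant bond then has $f_b\le2V^{-1/4}$. If $b_0$ is resonant, the amplitudes on $Q$ obey Eq. (7) up to an error $2V^{-1/8}$.

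For $X=w_1$ or $w_2$, let $A_b$ say that $b$ is the heaviest bond of an orbit of weight above $x$. For $X=\mathcal I$, partition the bonds into resonant clusters and single nonresonant bonds. If $\mathcal I>x$, some class satisfies $\frac12\sum f^4>x\sum f^2$, and we let $A_b$ say that $b$ is the heaviest bond of such a class. In all cases $f_b^2\ge x/2$ on $A_b$, so Eq. (4) applies. Moreover, when $A_{b_0}$ and statements 1–3 hold, $b_0$ is resonant and the normalized amplitudes on $Q$ have $X\ge x-o(1)$.

It follows that, for some $c>0$ and all large $V$, the cluster $Q$ contains a subgraph $\Gamma\ni b_0$ with $\gamma(\Gamma)\ge2m$ and all amplitudes at least $c$. Otherwise, take counterexamples with $c\to0$ and $V\to\infty$. Since $Q$ has bounded size, a subsequence converges. The limit obeys Eq. (7) exactly and has $X\ge x>x_j$ for all $j<m$. By Eq. (10) its support has cost at least $2m$, a contradiction.

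Fix a copy of $\Gamma$ with vertex set $W$. By Eqs. (6) and (8), its $N-1$ bonds other than $b_0$ satisfy

$$|\sin\theta_b|\le CY_W^{1/2}V^{-3/2}.$$

These phases are independent of one another and of $Y_W$. The probability is thus at most $CV^{-3(N-1)/2}\,\mathbb EY_W^{(N-1)/2}$. Summing over at most $V^{n-2}$ copies and finitely many shapes, with $D=2m$, completes the proof of Eq. (3).

For Eq. (2), let $A_b$ say that $b$ is the heaviest bond of an $N$-cycle $p$ with $\delta_p\le\delta\le1/2$. Then $f_b^2\ge1/(2N)$. We claim that all amplitudes on $p$ are at least $c$ if $\delta_N$ is small.

If $\delta\le\delta_N/V$, Eq. (7) shows that consecutive amplitudes on $p$ differ by at most $\sqrt{V\delta}\le\sqrt{\delta_N}$. If $\delta>\delta_N/V$, we use statements 1–3 with $D=N$, whose failure probability is at most a constant times the right side of Eq. (2). Walking along $p$ from $b_0$, we stay in $Q$ and lose at most $\sqrt{n_0\delta}+2V^{-1/8}$ per step. This proves the claim. Eq. (8) now gives $|\sin\theta_b|\le C(Y_W\delta)^{1/2}V^{-3/2}$ on $p$, and the same count proves Eq. (2).

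It remains to prove Eq. (8). The matrix $H$ has Cauchy tails, like a Lévy matrix. Delocalization is known for such matrices [16,17], but those theorems do not apply here, because the diagonal of $H$ is tied to the other entries. From [16] we borrow the idea of bounding a fractional moment of the imaginary part of the Green function from below.

For $\kappa\le2V$ define

$$G=-(H+\mathrm i\kappa)^{-1},\quad g_j=VG_{jj},\quad r_j=\frac{g_j-\mathrm i}{g_j+\mathrm i},\quad \ell=\kappa^{1/8}.$$

Below, $\kappa$ is large, and $o(1)$ refers to $\kappa\to\infty$ uniformly in $V$. Also when some bonds are open, we have $\|G\|\le1/\kappa$ and

$$\operatorname{Im}G=G^*(\kappa+\operatorname{Im}H)\,G. \tag{12}$$

Let $\|r\|$ denote the root mean square of the $r_j$. Since $|r_j|\le1$ and $r_j$ is 2-Lipschitz in $g_j$, a change of rank $q$ between two such Green functions gives

$$\|\Delta r\|^2\le4\sum_j|\Delta G_{jj}|\le8q/\kappa. \tag{13}$$

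A superscript $S$ will mean that all bonds touching the vertex set $S$ are open. On the remaining vertices, $G^S$ is the Green function of the complete graph with $V-|S|$ vertices and parameter $\kappa+|S|$. We call this the reduced graph.

*Opening a few vertices changes little: for $1\le|S|\le2\ell$ and any fixed phases on the bonds not touching $S$,*

$$\mathbb P\big(\|r-r^S\|>C\ell^{-3/2}\big)\le4^{-\ell^2}. \tag{14}$$

To see this, reveal the phases at $S$ one at a time, keeping unrevealed bonds open. The vector $r$ is then a martingale starting at $r^S$. So is each of the bounded holomorphic vectors

$$\Psi_j=\frac{\big(g_j-\mathrm i,\ 2\sqrt{\kappa V}\,Ge_j\big)}{g_j+\mathrm i},$$

whose first component is $r_j$. By Eq. (12), $\Psi_j$ has norm 1 at the end. At any stage, the remaining variance of $r_j$ is therefore at most

$$1-\|\Psi_j\|^2=\frac{4V\,(G^*\operatorname{Im}H\,G)_{jj}}{|g_j+\mathrm i|^2}.$$

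The matrix $\operatorname{Im}H$ is diagonal. Its entries outside $S$ are at most $|S|$, and by Eq. (12) they contribute at most $|S|/\kappa$. Its entries in $S$ contribute to $G^*\operatorname{Im}H\,G$ a positive matrix of rank at most $|S|$ and norm at most $1/\kappa$. On average over $j$, this adds at most $4|S|/\kappa$.

The remaining variance of $r$ is thus always at most $\sigma^2=5|S|/\kappa$, and by Eq. (13) its jumps are at most $2\sigma$. By Doob's inequality, from any stopping time the martingale moves a further $2\sigma$ with probability at most $1/4$. Iterating $\lceil\ell^2\rceil$ times, as in the John–Nirenberg argument, proves Eq. (14).

Now let $s>0$ be a small constant, to be fixed below, and put

$$a=\frac{\sqrt s\,\ln(1/s)}{75},\qquad\varphi(g)=\chi\big(\operatorname{Im}(-1/g)\big)\sqrt{\operatorname{Im}g}.$$

Here $\chi$ is a continuous cutoff that rises from 0 at $s/2$ to 1 at $s$. On the support of $\varphi$ we have $|g|^2\le2\operatorname{Im}g/s$, hence $|g|\le2/s$. So $\varphi$ is a bounded, uniformly continuous function of $r$. Let $\Phi(S)$ be the mean of $\varphi(g_j)$ over the vertices of the reduced graph, and let $\Phi=\Phi(\emptyset)$. Outside the exceptional event of Eq. (14), $\Phi(S)=\Phi+o(1)$.

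Take a set $W$ of $n$ vertices containing the vertex 1, and a vector $v\in\mathbb R^W$ with $v_1=1$. Put

$$G'=-(H_{W^cW^c}+\mathrm i\kappa)^{-1},\qquad d=H_{W^cW}\,v.$$

*Fix phases on the bonds not touching $W$ such that $\Phi(W)\ge a$. Then, for $a/\sqrt s\le K\le\ell$ and $\kappa\ge\kappa_0(s,n)$,*

$$\mathbb P\big(\kappa\|G'd\|^2<ca^2V/K\big)\le Ce^{-cK}, \tag{15}$$

*with absolute constants $c$ and $C$.*

To prove this, call $j\notin W$ good if $\varphi(g_j^W)\ge a/2$, and write $y_j=\operatorname{Im}g_j^W$. For good $j$ we have $y_j\ge a^2/4$ and $|g_j^W|\le\sqrt{2y_j/s}\le2/s$. The sum of $\sqrt{y_j}$ over good $j$ is at least $aV/3$. Choose probabilities $p_j\propto\sqrt{y_j}$ on the good vertices with sum $K$, so that $p_j\le3K\sqrt{y_j}/(aV)$. Let $J$ be the set of good $j$ for which $\theta_{1j}$ lies within $\pi p_j/2$ of $\pi\mathbb Z$. These events are independent and have probabilities $p_j$.

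For $j\in J$, redraw $\theta_{1j}$ uniformly outside its window. Call the resulting phases $\tilde\theta$, and let $\tilde G$ be the corresponding $G'$. The phases $\tilde\theta$ are independent of $J$, and their density relative to the uniform law is at most $e^{2K}$. Padded with zeros, $\tilde G$ differs from the full Green function at $\tilde\theta$ by rank at most $n$. We apply Eqs. (13) and (14), and a binomial tail bound for the cotangents. Except with probability $e^{-K}$, all but $o(V)$ good vertices are then *regular*, meaning that

$$V\tilde G_{jj}=g_j^W+o(1),\qquad|\cot\tilde\theta_{1j}|\le\sqrt V.$$

Call $j$ and $l$ linked if $|\tilde G_{jl}|>1/(\ell^2V)$. By Eq. (12), a regular vertex is linked to at most $C_sV\ell^{-4}$ others.

Reveal $J$ in order, and keep a member if it is regular and not linked to one already kept. Stop if more than $2K$ members appear. At every moment only $o(V)$ good vertices would be rejected, each having $p_j\le C_sK/V$. The conditional rejection probabilities thus sum to $o(K)$. By the exponential Markov inequality, except with probability $Ce^{-cK}$ we have $K/2\le|J|\le2K$, and at most $K/8$ members are rejected. On the kept set, the off-diagonal part of $\tilde G$ has norm $o(1)/V$.

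The resolvent identity reads $\tilde G=G'(1-\Delta\tilde G)$, where $\Delta$ is diagonal, supported on $J$, with entries $\cot\tilde\theta_{1j}-\cot\theta_{1j}$. For $\xi$ supported on $J$ it gives $\sqrt\kappa\,\tilde G\xi=A\Theta\xi$, where

$$A=\sqrt\kappa\,G'_{\cdot J}\operatorname{diag}(1/\sin\theta_{1j}),\qquad\Theta=\operatorname{diag}(\sin\theta_{1j})\,(1-\Delta\tilde G)_{JJ}.$$

Consider those $\xi$ supported on the kept set for which $\Theta\xi$ vanishes on the rejected set. They form a space of dimension at least $K/4$. For kept $j$ we have $|\Delta_{jj}\sin\theta_{1j}|\le2$, and both $|\sin\theta_{1j}|$ and $|\tilde G_{jj}|$ are at most $5K\sqrt{y_j}/(aV)$. On this space, therefore,

$$\|A\Theta\xi\|^2=\xi^*\operatorname{Im}\tilde G\,\xi\ge\frac1{2V}\sum_jy_j|\xi_j|^2,\qquad\|\Theta\xi\|^2\le\frac{CK^2}{a^2V^2}\sum_jy_j|\xi_j|^2.$$

So $A$ has at least $K/4$ singular values above $ca\sqrt V/K$.

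Adding $\pi$ to $\theta_{1j}$, for $j\in J$, preserves the probability law, the set $J$ and the matrix $G'$. It reverses the sign of column $j$ of $A$. Hence $\sqrt\kappa\,G'd$ has the conditional law of $A\varepsilon+\xi_0$, with independent symmetric signs $\varepsilon_j$ and a fixed vector $\xi_0$. For any such matrix and vector, Corollary 2.4 of [18], applied to real and imaginary parts, states that

$$\mathbb P\big(\|A\varepsilon+\xi_0\|<\tfrac12\|A\|_{\rm HS}\big)\le2\exp\big(-c\|A\|_{\rm HS}^2/\|A\|^2\big).$$

We first multiply from the left by a contraction that lowers $\lceil K/4\rceil$ singular values to $ca\sqrt V/K$ and the rest to zero. The inequality then gives Eq. (15).

*Averaging over the bonds at one vertex amplifies $\varphi$: if $\Phi(\{1\})\ge a$ or $\kappa\ge V$, then*

$$\mathbb E_1\varphi(g_1)\ge5a, \tag{16}$$

where $\mathbb E_1$ averages over the phases at vertex 1. Indeed, put $z=-1/g_1$ and $W=\{1\}$. The Schur formula gives $V\operatorname{Im}z=\kappa+\kappa\|G'd\|^2$. If $\kappa\ge V$, then $\operatorname{Im}z\ge1$. Otherwise apply Eq. (15) with $K=ca^2/s$, a constant multiple of $\ln^2(1/s)$. We now fix $s\le e^{-20}$ so small that $K\ge a/\sqrt s$ and $Ce^{-cK}\le s$. In both cases $\mathbb P(\operatorname{Im}z<s)\le s$.

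Consider the harmonic function

$$\Omega(z)=\int_s^1\operatorname{Re}\frac1{t-\mathrm iz}\,\frac{dt}t,\qquad0\le\Omega\le\frac1s.$$

Opening the bonds at vertex 1 gives $z=\mathrm i(V-1+\kappa)/V$, whose modulus is at most 3. Hence $\mathbb E_1\Omega\ge\frac14\ln(1/s)$. For $\operatorname{Im}z\ge s$, on the other hand,

$$\Omega(z)\le\int_s^\infty\frac{t+\operatorname{Im}z}{|z|^2+t^2}\,\frac{dt}t\le\frac\pi{2|z|}+\frac{\operatorname{Im}z}{|z|^2}\sqrt{\frac{|z|}s}\le\frac{3\varphi(g_1)}{\sqrt s}.$$

Thus $\frac14\ln(1/s)\le3s^{-1/2}\,\mathbb E_1\varphi+1$, which implies Eq. (16).

*This amplification forces $\Phi$ to be large: for $\kappa_0\le\kappa\le V$,*

$$\mathbb P(\Phi\le3a)\le Ce^{-c\ell}. \tag{17}$$

Choose $T=\lceil\ell\rceil$ distinct vertices in random order, and let $S_t$ contain the first $t$ of them. Let $\varphi_t$ be the value of $\varphi(g)$ at the $t$th vertex in the graph reduced by $S_{t-1}$. We read this sequence in two directions.

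Given the phases and the earlier vertices, $\varphi_t$ has mean $\Phi(S_{t-1})$. Given instead all the chosen vertices, reveal their bonds in reverse order. By Eq. (16), $\varphi_t$ then has conditional mean at least $5a$ whenever $\Phi(S_t)\ge a$. Azuma's inequality in both directions shows that, except with probability $Ce^{-c\ell}$,

$$5a\,\#\{t:\Phi(S_t)\ge a\}-\tfrac12aT\le\sum_t\varphi_t\le\sum_t\Phi(S_{t-1})+\tfrac12aT.$$

Since $\Phi(S_t)=\Phi+o(1)$ by Eq. (14), this excludes $2a\le\Phi\le3a$. At $\kappa=V$, Eq. (16) holds unconditionally, and the same argument gives $\Phi>3a$.

Finally, Eq. (12) gives $|\partial r_j/\partial\ln\kappa|\le1/2$. On a geometric grid from $V$ down to $\kappa$, with a fixed ratio close to 1, $\Phi$ therefore cannot jump across the excluded interval. The failure probabilities on the grid sum to at most $Ce^{-c\ell}$, which proves Eq. (17).

By Eqs. (14) and (17), $\Phi(W)\ge a$ except with probability $Ce^{-c\ell}$. Eq. (15) with $K=\ell$ then gives, for each fixed $v\in\mathbb R^W$ and with failure probability at most $Ce^{-c\ell}$,

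$$\kappa\|G'H_{W^cW}v\|^2\ge\frac{cV}\ell\max_jv_j^2. \tag{18}$$

To make this uniform in $v$, consider the Schur complement $H_{WW}+H_{WW^c}G'H_{W^cW}$. Its imaginary part is nonnegative on the polydisc and equals $V-1$ when all bonds are open. Fatou's lemma gives $\mathbb E\,\kappa\|G'H_{W^cW}\|_{\rm HS}^2\le nV$. This quantity is thus at most $Ve^{\epsilon\ell}$ except with probability $ne^{-\epsilon\ell}$. A net of mesh $e^{-\epsilon\ell}$ on $\{\max_j|v_j|=1\}$ has at most $Ce^{n\epsilon\ell}$ points. For small $\epsilon$, a union bound yields Eq. (18) for all $v$ at once, with new constants.

A $W$-solution with values $v$ on $W$ satisfies $H_{W^cW}v=-H_{W^cW^c}u_{W^c}$, and $\|G'H_{W^cW^c}\|\le1$. Hence $\|u\|\ge\|G'H_{W^cW}v\|$. Let $Z_W$ be the supremum of $V\max_{j\in W}u_j^2/\|u\|^2$ over nonzero $W$-solutions. We have shown that

$$\mathbb P(Z_W>C\ell^9)\le Ce^{-c\ell}\qquad(\kappa_0^{1/8}\le\ell\le V^{1/8}).$$

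Since $Z_W\le V$, *all moments of $Z_W$ are bounded uniformly in $V$.*

The last step converts $\|u\|^2$ into bond weight. Every $W$-solution is also a $(W\cup\{j\})$-solution. Therefore $V\sum_ju_j^4/\|u\|^4$ is at most

$$\mu=\frac1V\sum_jZ_{W\cup\{j\}}^2,$$

and $\mu$ has bounded moments. By the Cauchy–Schwarz inequality, at least $V/(4\mu)$ vertices have $u_j^2\ge\|u\|^2/(2V)$. If $\mu\le V^{1/4}$, at least $V/(8\mu)\ge V^{2/3}$ of them lie outside $W$.

Take any set of $q\ge V^{2/3}$ vertices outside $W$, with any assignment of signs, and put $\omega=200V/q^2$. Call a bond within this set frustrated if its ends have opposite signs and its phase is within $\omega$ of 0, or if they have equal signs and its phase is within $\omega$ of $\pi$. The number of frustrated bonds is binomial with mean at least $16V$. It falls below $8V$ with probability at most $e^{-2V}$. There are at most $3^V$ signed sets, so with probability $1-e^{-cV}$ every one of them has at least $8V$ frustrated bonds.

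Apply this to the large entries of $u$ outside $W$, with their signs. By Eq. (6), each frustrated bond has $f_b^2\ge2\|u\|^2/(V\omega^2)$. Hence

$$\sum_{b\not\subset W}f_b^2\ge cV^2\|u\|^2/\mu^4,\qquad\text{so that}\qquad Y_W\le CZ_W\mu^4.$$

The exceptional events have probability smaller than any power of $1/V$. On them we use $Y_W\le2V^2$, which follows from $f_b\ge|u_j|$ on the $V-n$ bonds leaving $W$ at $j$. This proves Eq. (8), and with it Eqs. (2) and (3).

These laws give a complete ranking of the short orbits considered in [5]. Triangle scars of any fixed quality occupy a fraction of order $V^{-2}$ of the spectrum. Strong square scars are rarer by a factor $V^{-1/2}$. Period-two and V-shaped orbits admit no perfect scars, and Eq. (7) forces a leakage of at least $2/V$ from a single bond. Yet on large graphs they can hold any fixed weight below 1, with a frequency that is a power of $V$. The drop by a factor $V^{-4}$ at $\mathcal I=1/6$ accounts for the apparent cutoff. We have not determined the prefactors in Eqs. (2) and (3), nor the behavior exactly at a threshold. The prefactors should depend on the local spectral statistics of the surrounding graph, and computing them remains open.

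---

[1] E. J. Heller, Phys. Rev. Lett. **53**, 1515 (1984).

[2] T. Kottos and U. Smilansky, Phys. Rev. Lett. **79**, 4794 (1997).

[3] G. Berkolaiko and S. Gnutzmann, arXiv:2604.12690.

[4] L. Kaplan, Phys. Rev. E **64**, 036225 (2001).

[5] H. Schanz and T. Kottos, Phys. Rev. Lett. **90**, 234101 (2003).

[6] G. Berkolaiko, J. P. Keating and B. Winn, Commun. Math. Phys. **250**, 259 (2004).

[7] Y. Colin de Verdière, Ann. Henri Poincaré **16**, 347 (2015), arXiv:1311.5449.

[8] L. Kameni and R. Schubert, arXiv:1405.5871.

[9] G. Berkolaiko and B. Winn, arXiv:1803.08311.

[10] S. Gnutzmann, H. Schanz and U. Smilansky, Phys. Rev. Lett. **110**, 094101 (2013).

[11] Y. Colin de Verdière and F. Truc, arXiv:1604.01732.

[12] F. Barra and P. Gaspard, J. Stat. Phys. **101**, 283 (2000).

[13] G. Berkolaiko and B. Winn, Trans. Amer. Math. Soc. **362**, 6261 (2010).

[14] L. Alon, R. Band and G. Berkolaiko, arXiv:2106.06096.

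[15] M. Aizenman and S. Warzel, Probab. Theory Relat. Fields **163**, 61 (2015).

[16] C. Bordenave and A. Guionnet, arXiv:1201.1862 and arXiv:1603.08845.

[17] A. Aggarwal, P. Lopatto and H.-T. Yau, arXiv:1806.07363.

[18] M. Rudelson and R. Vershynin, Electron. Commun. Probab. **18**, no. 82 (2013), arXiv:1306.2872. The small-ball inequality is credited there to Latała *et al.*
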